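\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}

\title{A Liouville Theorem for Navier-Stokes Equations in Half Plane in Terms of the Wall Shear Stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper concerns the Liouville problem for the Navier-Stokes equations with the no-slip condition. Rescaling a flow near a hypothetical boundary singularity leads to mild bounded ancient solutions in a half space, and Seregin and \v Sver\'ak \cite{SS} conjectured that all such solutions vanish. In the whole plane, mild bounded ancient solutions are constant by the maximum principle for the vorticity \cite{KNSS}. A wall produces vorticity, and in its presence the problem is open even in two dimensions. We prove the planar conjecture under a hypothesis on the wall alone. The shear stress is to decay in the past at the scale-invariant rate with an arbitrary constant, or logarithmically slower.

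Let $\mathbb R^2_+=\{x_2>0\}$ and $Q^+_-=\mathbb R^2_+\times]-\infty,0[$. We consider
\begin{equation}\label{ns}
\partial_tu+u\cdot\nabla u-\Delta u=-\nabla p,\quad {\rm div}\,u=0\quad\mbox{in }Q^+_-,\qquad u(x_1,0,t)=0.
\end{equation}

\begin{definition}
A field $u=(u_1,u_2)$ is a mild bounded ancient solution in $Q^+_-$ if the field $(u_1,0,u_2)$, taken to be independent of the second tangential variable, is a mild bounded ancient solution in $\mathbb R^3_+$ in the sense of \cite[Definition 1.2]{BS}. That is, it is bounded, divergence free, and satisfies the Duhamel formula of the Stokes problem from every initial time.
\end{definition}

Put
$$U(t)=\|u(\cdot,t)\|_\infty,\qquad \overline U(t)=\sup_{t'\le t}U(t').$$
We use the definition only through the following consequences of Theorems 1.3 and 1.4 of Barker and Seregin \cite{BS}. First, $u$ is a smooth solution of (\ref{ns}), and each of its derivatives is bounded in $Q_-^+$ in terms of $\|u\|_\infty$. By scaling and translation in time, this gives
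\begin{equation}\label{smooth}
\|\nabla^ku(\cdot,t)\|_\infty\le c(k)\,\overline U(t)^{k+1}.
\end{equation}
Second, $p=p^1+p^2$, where the even extension of $p^1$ belongs to $L_\infty(BMO)$ and, for each $t$,
\begin{equation}\label{p2}
|\nabla p^2|\le C\ln(2+1/x_2),\qquad \sup_{x_1}|\nabla p^2(x,t)|\to0\quad\mbox{as }x_2\to\infty,
\end{equation}
with $C$ independent of $t$.

The \textit{wall shear stress} is
$$\tau(x_1,t)=\partial_2u_1(x_1,0,t).$$
The quantities $|t|^{1-\frac1{2q}}\|\tau(\cdot,t)\|_{L_q(\mathbb R)}$ are invariant under the Navier-Stokes scaling. Here is the main result.

\begin{theorem}\label{main}
Let $u$ be a mild bounded ancient solution in $Q^+_-$. Let $\frac52<q\le\infty$ and $0\le\beta<\frac15-\frac1{2q}$. If
\begin{equation}\label{hyp}
|t|^{1-\frac1{2q}}\|\tau(\cdot,t)\|_{L_q(\mathbb R)}=O(\ln^\beta|t|)\qquad\mbox{as }t\to-\infty,
\end{equation}
then $u\equiv0$.
\end{theorem}

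In particular, $|\tau|\le K/|t|$ implies $u\equiv0$ for every $K$. No sign or smallness condition is imposed, and no decay or integrability is assumed inside the fluid. Mildness cannot be dropped. A shear flow started from rest by a uniform pressure gradient of finite duration is bounded and satisfies (\ref{hyp}), cf.\ \cite{JSS}.

The proof has two parts. The first is an estimate of the whole flow by the wall shear stress, with a constant that does not depend on the bound for $u$.

\begin{theorem}\label{decay}
Let $u$ be a mild bounded ancient solution in $Q^+_-$. Let $\frac45<s_0\le s\le1$, $\beta\ge0$, $K\ge1$, and $\langle t\rangle=4+|t|$. If $|\tau(x_1,t)|\le K\langle t\rangle^{-s}\ln^\beta\langle t\rangle$ for all $x_1$ and $t<0$, then
$$\overline U(t)\le c(s_0,\beta)\,K^{\frac52}\langle t\rangle^{2-\frac{5s}2}\ln^{\frac{5\beta}2}\langle t\rangle\qquad\mbox{for all }t<0 .$$
\end{theorem}

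The second is a Liouville theorem in terms of the velocity.

\begin{theorem}\label{vel}
Let $u$ be a mild bounded ancient solution in $Q^+_-$. If $\sqrt{|t|}\,U(t)=O(\ln^\alpha|t|)$ as $t\to-\infty$ for some $0\le\alpha<\frac12$, then $u\equiv0$.
\end{theorem}

The closest earlier result is due to Giga, Hsu and Maekawa \cite{GHM}. They proved that $u\equiv0$ if $\sqrt{|t|}\,U(t)$ is bounded and the vorticity has one sign. By (\ref{smooth}), their first hypothesis alone gives (\ref{hyp}) with $q=\infty$ and $\beta=0$. Thus Theorem \ref{main} removes the sign condition, moves the remaining hypothesis to the wall, and goes beyond scale invariance. Seregin \cite{Ser} proved the conjecture for planar solutions with bounded kinetic energy. Barker and Prange \cite{BP} showed, in the three-dimensional half space, that a Type I bound in time implies scale-invariant local energy bounds. The case $\alpha=0$ of Theorem \ref{vel} is close in spirit to a combination of these two papers.

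We do not settle the conjecture. In particular, our theorems say nothing about stationary or time-periodic flows. For stationary flows with finite Dirichlet integral and nonzero constant boundary velocity, see Sun and Zhang \cite{SZ}. We do not claim that our exponents are optimal. The argument is two-dimensional, and the contrast with $\mathbb R^3$ may be a real one: a computer-assisted discretely self-similar singularity has been announced there by Alp\"oge and Buckmaster, see the account in \cite{NGS}. That announcement is not used below.

For Theorem \ref{decay}, we sort the vorticity by the time at which it left the wall. The no-slip condition limits the amount that can leave during a given period. The velocity this amount induces grows only like the square root of the distance over which the flow can gather it, so the resulting inequality improves itself. The estimate near the wall resembles the background method for heat transport \cite{DC}. For Theorem \ref{vel}, we show that the dissipation of a nonzero solution over $]-T,0[$ grows faster than any power of $\ln T$, while the energy available to it does not. Comparisons of this kind between flux and dissipation are familiar from \cite{GS}. The description of the harmonic pressure by the boundary vorticity is known, see \cite{LLP} and \cite{GHM}.

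\section{Proof of Theorem \ref{decay}}

In the rest of the paper we shift time so that $u$ is defined for $t<-4$. Then $\langle t\rangle$ becomes $|t|$. Let
$$\psi=\int_0^{x_2}u_1\,dx_2,\qquad \nabla^\perp=(\partial_2,-\partial_1),\qquad\omega=\Delta\psi .$$
Then $u=\nabla^\perp\psi$ and
\begin{equation}\label{vort}
\partial_t\omega+u\cdot\nabla\omega-\Delta\omega=0,\qquad\omega(x_1,0,t)=\tau(x_1,t).
\end{equation}

\begin{lemma}\label{maxp}
For every $t$,
\begin{equation}\label{max}
\|\omega(\cdot,t)\|_\infty\le\sup_{t'\le t}\|\tau(\cdot,t')\|_\infty,
\end{equation}
\begin{equation}\label{lin}
|u(x,t)|\le c\,\|\omega(\cdot,t)\|_\infty\,x_2 ,
\end{equation}
where $c$ is an absolute constant.
\end{lemma}

The proof is in the Appendix. There is no logarithm in (\ref{lin}), thanks to the no-slip condition.

In this section, $c$ and $c_1$ depend only on $s_0$ and $\beta$. For $T\ge4$, set
$$g(T)=KT^{-s}\ln^\beta T,\qquad b(T)=T^2g(T)^{\frac52}=K^{\frac52}T^{-\sigma}\ln^{\frac{5\beta}2}T,$$
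where $\sigma=\frac{5s}2-2\in\,]0,\frac12]$. Since $Tg(T)\ge1$, we have
\begin{equation}\label{gb}
b(T)\ge g(T)^{\frac12}\ge T^{-\frac12}.
\end{equation}
Also, $g(T')\le cg(T)$ whenever $T'\ge\max\{4,T/2\}$. So, by (\ref{max}),
\begin{equation}\label{om}
\|\omega(\cdot,t)\|_\infty\le cg(|t|).
\end{equation}

Fix $\eta\in C^\infty_0(]-4,-\frac12[)$ with $0\le\eta\le1$ and $\eta=1$ on $[-2,-1]$. For $T=4,8,16,\dots$, let $\theta_T$ be the bounded solution of the linear problem
$$\partial_t\theta_T+u\cdot\nabla\theta_T-\Delta\theta_T=0,\qquad\theta_T(x_1,0,t)=g(T)\eta(t/T),$$
with $\theta_T=0$ for $t\le-4T$. It is smooth, and $0\le\theta_T\le g(T)$. The drift is bounded, so $\theta_T$ and its derivatives decay faster than any exponential as $x_2\to\infty$.

We compare $\pm\omega$ with $\|\omega(\cdot,t_0)\|_\infty+c\sum_{T\le|t_0|}\theta_T$ for $t>t_0$, and let $t_0\to-\infty$. In view of (\ref{om}), this yields
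\begin{equation}\label{split}
|\omega(x,t)|\le c\sum_{T>|t|/4}\theta_T(x,t).
\end{equation}
All sums in $T$ run over dyadic $T\ge4$.

\begin{pro}\label{mass}
Let $m(T)=Tg(T)^{3/2}$, and let
\begin{equation}\label{L}
L\ge2\sqrt T,\qquad L\ge\int_{-4T}^{-4}U(t)\,dt .
\end{equation}
Then, for all $t<-4$, $a\in\mathbb R$ and $k=0,1,\dots$,
\begin{equation}\label{sq}
\int_a^{a+L}\int_{kL}^{(k+1)L}\theta_T(x,t)\,dx_2dx_1\le c\,m(T)Le^{-k}.
\end{equation}
\end{pro}

\textsl{Proof of Proposition \ref{mass}}. We write $\theta,g,m$ for $\theta_T,g(T),m(T)$. The weight
$$W(x)=\frac{e^{x_2/L}}{\cosh((x_1-a)/L)}$$
satisfies $\Delta W+u\cdot\nabla W\le\gamma(t)W$ with $\gamma=2L^{-2}+2U/L$. By (\ref{L}), $\int_{-4T}^{-4}\gamma\,dt\le4$. It is enough to show that $\int\theta W\,dx\le cmL$.

First, let $-4T\le t\le-T/2$. Put $\delta=g^{-1/2}$ and $\zeta=1-e^{-x_2/\delta}$. By (\ref{gb}), $\delta\le\sqrt T\le L/2$. Since $\zeta$ vanishes on the wall,
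$$\frac d{dt}\int\theta\zeta W\,dx=\int\theta\zeta(\Delta W+u\cdot\nabla W)\,dx+\int\theta W\Big(\zeta''+\frac{2\zeta'}L+u_2\zeta'\Big)dx+\frac1\delta\int\limits_{x_2=0}\theta W\,dx_1 .$$
Here $\zeta''<0$ and $\theta\le g$, while $|u_2|\le cgx_2$ by (\ref{lin}) and (\ref{om}). Hence the sum of the last two terms is at most
$$\frac{cgL}\delta\int_0^\infty e^{-\frac{x_2}{2\delta}}\Big(\frac1L+gx_2\Big)dx_2+\frac{cgL}\delta\le cgL\Big(\frac1L+g\delta+\frac1\delta\Big)\le cg^{\frac32}L .$$
Gronwall's lemma gives $\int\theta\zeta W\,dx\le cmL$. In addition,
$$\int\theta(1-\zeta)W\,dx\le cg\delta L=cg^{\frac12}L\le cmL .$$

For $t\ge-T/2$, we have $\theta=0$ and $\partial_2\theta\ge0$ on the wall. Therefore $\frac d{dt}\int\theta W\,dx\le\gamma\int\theta W\,dx$, and the bound persists. $\Box$

\medskip
Let $G(x,y)=\frac1{2\pi}\ln(|x-y|/|x-y^*|)$, where $y^*=(y_1,-y_2)$, be the Green function of the half plane. Then
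\begin{equation}\label{kernel}
|\nabla_xG(x,y)|=\frac{y_2}{\pi|x-y|\,|x-y^*|}.
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}\label{pot}
Let $0\le\theta\le g$ in $\mathbb R^2_+$. Assume that the integral of $\theta$ over $[a,a+L]\times[kL,(k+1)L]$ is at most $mLe^{-k}$ for all $a\in\mathbb R$ and $k=0,1,\dots$. Then
$$\int_{\mathbb R^2_+}|\nabla_xG(x,y)|\,\theta(y)\,dy\le c\,\frac{\sqrt{gmL}+m}{1+x_2/L}.$$
\end{lemma}

Define
$$I(x,t)=\int_{\mathbb R^2_+}|\nabla_xG(x,y)|\,|\omega(y,t)|\,dy .$$
We claim that if $I(\cdot,t)$ is bounded, then there is a number $a(t)$ with
\begin{equation}\label{bs}
|u(x,t)-a(t)e_1|\le I(x,t),\qquad|a(t)|\le\sup_xI(x,t).
\end{equation}
Indeed, let $w_r=\nabla^\perp\int_{|y|<r}G(\cdot,y)\omega(y,t)\,dy$, so that $|w_r|\le I$. The field $u-w_r$ is divergence free and curl free in the half disc of radius $r$. It is tangent to the wall and bounded uniformly in $r$. After reflection, a subsequence converges as $r\to\infty$ to a bounded entire harmonic field, which must be of the form $a(t)e_1$. This gives the first inequality. The second follows by letting $x_2\to0$.

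We now set up an iteration. Suppose that, for some $A\ge1$ and $0\le\varepsilon\le\sigma$,
\begin{equation}\label{ind}
U(t)\le A\,b(|t|)\,|t|^\varepsilon\qquad\mbox{for all }t<-4 .
\end{equation}
Since $u$ is bounded, this is true for $\varepsilon=\sigma$ and some $A$. Let
$$L_T=c_1A\,T^{1+\varepsilon}b(T).$$
As $\sigma\le\frac12$, we can fix $c_1\ge2$ so that $L_T$ satisfies (\ref{L}). By (\ref{gb}), $m(T)\le g(T)L_T$. Moreover,
$$g(T)m(T)L_T=c_1A\,b(T)^2T^\varepsilon .$$
Thus (\ref{split}), Proposition \ref{mass} and Lemma \ref{pot} give
\begin{equation}\label{I}
I(x,t)\le c\sqrt A\sum_{T>|t|/4}\frac{b(T)T^{\varepsilon/2}}{1+x_2/L_T}\le c\sqrt A\,b(|t|)\,|t|^{\varepsilon/2}.
\end{equation}
The last constant is uniform because $\sigma-\varepsilon/2\ge\frac{5s_0}4-1>0$. By (\ref{bs}), inequality (\ref{ind}) holds again with $(A,\varepsilon)$ replaced by $(c\sqrt A,\varepsilon/2)$. Under repetition, these pairs converge to $(c^2,0)$. Hence $U(t)\le cb(|t|)$. Since $b(T')\le cb(T)$ for $T'\ge T$, Theorem \ref{decay} is proved. $\Box$

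\medskip
The same estimates give decay away from the wall. This is where (\ref{p2}) is used.

\begin{pro}\label{far}
Under the hypotheses of Theorem \ref{decay} with $s=1$,
\begin{equation}\label{ydecay}
|u(x,t)|\le C(K,\beta)\,|t|^{-\frac16}\big(\sqrt{|t|}+x_2\big)^{-\frac23}\ln^{5\beta}|t| .
\end{equation}
\end{pro}

\textsl{Proof of Proposition \ref{far}}. We use (\ref{I}) with $\varepsilon=0$ and $A=c$. For $T>|t|/4$,
$$\frac{b(T)}{1+x_2/L_T}\le\frac{C\ln^{5\beta}T}{\sqrt T+x_2}\le CT^{-\frac16}\big(\sqrt{|t|}+x_2\big)^{-\frac23}\ln^{5\beta}T .$$
So $I$ obeys the bound in (\ref{ydecay}), and it remains to show that $a(t)\equiv0$.

Take $\varphi\in C_0^\infty(\mathbb R\times]1,2[)$ with unit integral, and let $\varphi_r=r^{-2}\varphi(\cdot/r)$. Then
$$\int u_1\varphi_r\,dx\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\big(u_1\Delta\varphi_r+u_1u\cdot\nabla\varphi_r+p^1\partial_1\varphi_r-\varphi_r\partial_1p^2\big)\,dx\,dt .$$
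As $r\to\infty$, the left side tends to $a(t_2)-a(t_1)$. The first three terms on the right are $O(1/r)$, since $u$ is bounded and $p^1\in L_\infty(BMO)$. The last one tends to zero by (\ref{p2}) and dominated convergence. So $a$ is constant. By (\ref{bs}) and (\ref{I}), it tends to zero as $t\to-\infty$. $\Box$

\section{Proof of Theorem \ref{vel}}

In this section, $c$ denotes absolute constants, and $C$ may depend on $u$. For some $A\ge1$,
$$U(t)\le B(t):=A|t|^{-\frac12}\ln^\alpha|t|\qquad\mbox{for all }t<-4 .$$
The function $B$ is increasing, so $\overline U\le B$. By (\ref{smooth}), $|\tau|\le cB^2$. Hence (\ref{ydecay}) holds with $\beta=2\alpha<1$. Interpolating on unit cubes between (\ref{ydecay}) and the boundedness of the higher derivatives, we find
\begin{equation}\label{derdecay}
|\partial_t^j\nabla^ku|\le C(j,k)(1+x_2)^{-\frac35}.
\end{equation}

For $R>0$, put
$$\rho=(R^2+|x|^2)^{\frac12},\qquad\chi=(R/\rho)^{\frac32},$$
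$$\|f\|^2=\int_{\mathbb R^2_+}\chi|f|^2dx,\qquad\|\tau\|_\partial^2=\int_{\mathbb R}\chi(x_1,0)\,\tau^2dx_1 .$$
We have $|\nabla^k\chi|\le c\chi\rho^{-k}$ for $k=1,2$. The weight is integrable in $x_1$. So, by (\ref{derdecay}), $u$, all its derivatives and $\nabla p$ have finite norm.

Let $\phi$ vanish on the wall. Wirtinger's inequality on half circles bounds $\|\phi/|x|\|$ by the norm of the angular part of $\nabla\phi$. Since $\nabla\chi$ is radial and $|\nabla\chi|\le\frac32\chi/|x|$, it follows that
\begin{equation}\label{hardy}
\|\phi/\rho\|\le\|\nabla\phi\|,\qquad\int\nabla\phi\cdot\nabla(\chi\phi)\,dx\ge\frac14\|\nabla\phi\|^2 .
\end{equation}
In the integrations by parts below, one inserts a cut-off at $|x|\sim r$. By (\ref{derdecay}) and (\ref{hardy}), the extra terms are bounded by tails of convergent integrals and vanish as $r\to\infty$.

We need one more lemma, whose proof is in the Appendix.

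\begin{lemma}\label{poisson}
If $h$ is the Poisson extension of a bounded function $\tau$, then $\|h/\rho\|\le cR^{-1/2}\|\tau\|_\partial$.
\end{lemma}

Set
$$E(t)=\|u\|^2,\qquad D(t)=\|\nabla u\|^2,\qquad Z(t)=\|\omega\|^2\le2D(t).$$

\begin{pro}\label{energy}
There is an absolute constant $\kappa\in\,]0,1]$ such that $Y=E+\kappa Z/B^2$ satisfies
$$Y'+D\le c\,\frac BR\,Y$$
at all times when $RB(t)\ge1$.
\end{pro}

\textsl{Proof of Proposition \ref{energy}}. We start with the pressure. Extend $u_1$ evenly and $u_2$ oddly in $x_2$, and let $\pi=\mathcal R_i\mathcal R_j(u_iu_j)$, where $\mathcal R_i$ are the Riesz transforms. The weight $\chi$ belongs to the Muckenhoupt class $A_2(\mathbb R^2)$ uniformly in $R$. So the Riesz transforms are bounded in $L_2(\chi\,dx)$, see \cite[Chapter V]{Stein}. Since $u=0$ on the wall, the extended tensor $u\otimes u$ has two derivatives in that space. Therefore so does $\pi$, and
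$$\|\pi\|\le cB\|u\| .$$
As $\pi$ is even, $\partial_2\pi=0$ on the wall.

Let $h$ be the Poisson extension of $\tau(\cdot,t)$, so that $|\nabla h|\le C/(1+x_2)$. On the wall, $\partial_2p=\Delta u_2=-\partial_1\tau$. Thus the field $\nabla(p-\pi)-\nabla^\perp h$ is divergence free, curl free and tangent to the wall. It extends by reflection to an entire harmonic field in $L_2(\chi\,dx)$. Its mean square over a disc of radius $r$ with fixed centre is $O(r^{-1/2})$, so it is zero. Hence
$$\nabla p=\nabla\pi+\nabla^\perp h .$$
Using $\Delta h=0$ and $\psi=0$ on the wall, we obtain
$$\int\chi u\cdot\nabla p\,dx=-\int\pi\,u\cdot\nabla\chi\,dx+\int h\,(\nabla\psi\cdot\nabla\chi+\psi\Delta\chi)\,dx .$$
Now multiply (\ref{ns}) by $2\chi u$. With (\ref{hardy}), Lemma \ref{poisson} and $1/R\le B$, we get
\begin{equation}\label{e1}
E'+2D\le c\,\frac BR\,E+cR^{-\frac12}\|\tau\|_\partial E^{\frac12}.
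\end{equation}

To estimate $\tau$, we use the local boundary estimate for the stationary Stokes system, see \cite[Chapter IV]{Galdi}. If $-\Delta v+\nabla P=f$ and ${\rm div}\,v=0$ in the half disc $B_+(2)$, and $v=0$ on its flat part, then
$$\|\nabla^2v\|_{L_2(B_+(1))}\le c\big(\|f\|_{L_2(B_+(2))}+\|\nabla v\|_{L_2(B_+(2))}\big).$$
We apply it at a fixed time with $f=-\partial_tu-u\cdot\nabla u$, together with the trace inequality, on half discs of radius $1/B\le R$ covering the wall. On each of them, $\chi$ is comparable to a constant. Summation gives
\begin{equation}\label{e2}
\|\tau\|_\partial^2\le cB\big(D+B^{-2}\|\partial_tu\|^2\big).
\end{equation}

Next, multiply (\ref{ns}) by $\nabla^\perp(\chi\partial_t\psi)$. This field is divergence free and vanishes on the wall, so the pressure drops out. By (\ref{hardy}), the term with $\partial_tu$ is at least $\frac14\|\partial_tu\|^2$, and the convective term is at most $cBD^{1/2}\|\partial_tu\|$ in absolute value. The viscous term equals
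$$\int\omega\,\Delta(\chi\partial_t\psi)\,dx=\frac12Z'+\int\omega\,(2\nabla\chi\cdot\nabla\partial_t\psi+\partial_t\psi\,\Delta\chi)\,dx ,$$
where the last integral is bounded by $cR^{-1}D^{1/2}\|\partial_tu\|$. Consequently,
\begin{equation}\label{e3}
Z'+\frac14\|\partial_tu\|^2\le c_2B^2D
\end{equation}
with an absolute constant $c_2\ge1$.

Take $\kappa=1/(2c_2)$. Since $B^{-2}$ is decreasing, (\ref{e1})--(\ref{e3}) imply
$$Y'+\frac32D+\frac\kappa4B^{-2}\|\partial_tu\|^2\le c\,\frac BR\,E+c\Big(\frac BR\,E\Big)^{\frac12}\big(D+B^{-2}\|\partial_tu\|^2\big)^{\frac12}.$$
Young's inequality completes the proof. $\Box$

\medskip
Let $N\ge8$ be a number to be fixed. For $n\ge1$, put
$$T_n=N^n,\qquad R_n=\sqrt{2T_n}\,\ln^\alpha T_n .$$
We write $\chi_n,E_n,D_n$ for the quantities with $R=R_n$, and define
$$e_n=\sup_{-T_n\le t<-4}E_n(t),\qquad F_n=\int_{-T_n}^{-4}D_n(t)\,dt .$$
For $t\ge-2T_n$, we have $R_nB(t)\ge1$. Also, $\int_{-2T_n}^{-4}B\,dt\le cAR_n$. So Proposition \ref{energy} and Gronwall's lemma give
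\begin{equation}\label{gron}
e_n+F_n\le C_0\big(E_n(t)+T_nD_n(t)\big),\qquad-2T_n\le t\le-T_n,
\end{equation}
where $C_0$ depends only on $A$.

We first derive an upper bound from (\ref{gron}), with constants that may depend on $N$. By (\ref{ydecay}),
$$E_n(-T_n)\le CR_nT_n^{-\frac12}n^{10}\le Cn^{11},\qquad\int\chi_n|u(x,-T_n)|\,dx\le CT_n^{-\frac16}R_n^{\frac43}n^5 .$$
By (\ref{smooth}), $\|\Delta u(\cdot,-T_n)\|_\infty\le CT_n^{-3/2}n^{3/2}$. Therefore, at $t=-T_n$,
$$D_n=-\int\chi_nu\cdot\Delta u\,dx+\frac12\int|u|^2\Delta\chi_n\,dx\le\frac{Cn^{11}}{T_n}.$$
Hence
\begin{equation}\label{upper}
e_n+F_n\le Cn^{11}.
\end{equation}

For the lower bound, we split the integral $E_n$ at the height $x_2=R_{n+1}$. Below this height we use Poincar\'e's inequality in $x_2$, which holds with the weight because $\chi_n$ decreases in $x_2$. Above it, $\chi_n\le2N^{-3/4}\chi_{n+1}$. Thus, for $-2T_n\le t\le-T_n$,
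$$E_n(t)\le R_{n+1}^2D_n(t)+2N^{-\frac34}e_{n+1}.$$
Furthermore, $\chi_n\le\chi_{n+1}$ gives
$$\int_{-2T_n}^{-T_n}D_n\,dt\le F_{n+1}-F_n .$$
Fix $N$ so that $2C_0N^{-3/4}\le\frac14$, and average (\ref{gron}) in $t$. The result is
$$e_n+F_n\le M_n(F_{n+1}-F_n)+\frac14e_{n+1},\qquad M_n=Mn^{2\alpha},$$
with $M\ge1$ independent of $n$.

Let $X_n=F_n+e_n/(1+M_n)$. Since $1+M_{n+1}\le4M_n$,
$$(1+M_n)X_n\le M_nF_{n+1}+\frac14e_{n+1}\le M_nX_{n+1}.$$
So, for $k>n$,
$$X_k\ge X_n\prod_{j=n}^{k-1}\Big(1+\frac1{Mj^{2\alpha}}\Big).$$
As $2\alpha<1$, the product grows faster than any power of $k$. By (\ref{upper}), $X_n=0$ for every $n$. Then $e_n=0$ for every $n$, and $u\equiv0$. $\Box$

\section{Proof of Theorem \ref{main}}

For $q=\infty$, Theorem \ref{decay} with $s=1$ gives the hypothesis of Theorem \ref{vel} with $\alpha=\frac{5\beta}2<\frac12$, and we are done.

Let $q<\infty$. For an integer $k\ge1$, put
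$$\vartheta=\frac1{kq+1},\qquad\mu=(k+2)\vartheta .$$
Since $\mu\to1/q$ as $k\to\infty$, we can fix $k$ so that $\beta+\frac\mu2<\frac15$. In particular, $\mu<\frac25$. We then fix $\alpha<\frac12$ so close to $\frac12$ that
$$\frac52(\beta+\mu\alpha)\le\alpha .$$
By the Gagliardo-Nirenberg inequality on the line and (\ref{smooth}),
\begin{equation}\label{gn}
\|\tau(\cdot,t)\|_\infty\le C\|\tau(\cdot,t)\|_{L_q}^{1-\vartheta}\|\partial_1^k\tau(\cdot,t)\|_\infty^\vartheta\le C\|\tau(\cdot,t)\|_{L_q}^{1-\vartheta}\,\overline U(t)^\mu .
\end{equation}

Suppose that, for some $A\ge1$ and $0\le a\le\frac12$,
\begin{equation}\label{ind2}
\overline U(t)\le A|t|^{a-\frac12}\ln^\alpha|t|\qquad\mbox{for all }t<-4 .
\end{equation}
This is true for $a=\frac12$ and some $A$. We insert (\ref{hyp}) and (\ref{ind2}) into (\ref{gn}) and use the identity $(1-\frac1{2q})(1-\vartheta)+\frac\mu2=1$. This gives
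$$\|\tau(\cdot,t)\|_\infty\le CA^\mu|t|^{-1+a\mu}\ln^{\beta+\mu\alpha}|t| ,$$
with $C\ge1$ independent of $A$ and $a$. On the bounded time interval not covered by (\ref{hyp}), the same bound holds because $\tau$ is bounded.

Now we apply Theorem \ref{decay} with $s=1-a\mu$ and $s_0=1-\frac\mu2>\frac45$. It shows that (\ref{ind2}) holds with $(A,a)$ replaced by
$$\Big(CA^{\frac{5\mu}2},\ \frac{5\mu}2\,a\Big),$$
where $C$ is again independent of $A$ and $a$. Since $\frac{5\mu}2<1$, under repetition the first entry stays bounded and the second tends to zero. Therefore $\sqrt{|t|}\,U(t)\le C\ln^\alpha|t|$, and $u\equiv0$ by Theorem \ref{vel}. $\Box$

\section{Appendix}

\textsl{Proof of Lemma \ref{maxp}}. For (\ref{max}), we adapt the argument of \cite{KNSS}. Suppose that the supremum $S$ of $\omega$ over $\mathbb R^2_+\times]-\infty,t]$ exceeds the right side of (\ref{max}). Choose points $(x^k,t_k)$ with $t_k\le t$ and $\omega(x^k,t_k)\to S$. All derivatives of $u$ are bounded, so translates of $u$ converge smoothly on compact sets along a subsequence.

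If $x_2^k$ stays bounded, we translate in $x_1$ and $t$ only. The limiting vorticity attains its maximum $S$ at time zero, while its boundary values are smaller than $S$. By the strong maximum principle it equals $S$ at all earlier times, which is a contradiction. If $x_2^k\to\infty$, we also translate in $x_2$. We then obtain a bounded field in the whole plane with constant vorticity $S>0$. This contradicts Stokes' formula on large discs. The same argument applies to $-\omega$.

For (\ref{lin}), fix $t$ and let $\Omega=\|\omega(\cdot,t)\|_\infty$. Extend $u$ and $\omega$ by zero to $\mathbb R^2$. By the no-slip condition, the extended $u$ is bounded, Lipschitz and divergence free, and its vorticity is the extended $\omega$. Let $v_r$ be the Biot-Savart velocity in $\mathbb R^2$ of the restriction of $\omega$ to $\{|x|<r\}$. Then
$$|v_r|\le c\,\Omega r,\qquad\|\nabla v_r\|_{BMO}\le c\,\Omega .$$
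The difference $u-v_r$ is harmonic in $\{|x|<r\}$ and is $O(r)$ there. So its second derivatives tend to zero locally uniformly as $r\to\infty$. Hence $\|\nabla u\|_{BMO}\le c\,\Omega$.

Consider the disc with centre $(x_1,0)$ and radius $2x_2$. Since $\nabla u$ vanishes on its lower half, the mean of $\nabla u$ over the disc is at most $c\,\Omega$. By the John-Nirenberg inequality, the mean of $|\nabla u|^4$ is at most $c\,\Omega^4$. Morrey's inequality now gives $|u(x)|=|u(x)-u(x_1,0)|\le c\,\Omega x_2$. $\Box$

\medskip
\textsl{Proof of Lemma \ref{pot}}. Replacing $\theta(y)$ by $L\theta(Ly)$ and $g$ by $gL$, we may assume that $L=1$. The integral $\nu$ of $\theta$ over $\{|x-y|<1\}$ is at most $cme^{-x_2}$. By (\ref{kernel}), $|\nabla_xG|\le1/|x-y|$. So, for any $r>0$, this disc contributes at most $2\pi gr+\nu/r$. With the best $r$, this is at most $c\sqrt{gm}\,e^{-x_2/2}$.

Outside the disc, $|\nabla_xG|\le cy_2/(1+|x-y|^2)$. Summing over unit squares, we bound the remaining contribution by
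$$cm\sum_{k\ge0}\sum_{i\in\mathbb Z}\frac{(k+1)e^{-k}}{1+i^2+(k-x_2)^2}\le cm\sum_{k\ge0}\frac{(k+1)e^{-k}}{1+|k-x_2|}\le\frac{cm}{1+x_2}.\qquad\Box$$

\medskip
\textsl{Proof of Lemma \ref{poisson}}. By scaling, we may take $R=1$ and $\|\tau\|_\partial=1$. Fix $r\ge1$, and split $\tau$ into its parts on $\{|y_1|<2r\}$ and $\{|y_1|\ge2r\}$. The square of the $L_2$-norm of the first part is at most $cr^{3/2}$, and the Poisson extension does not increase this norm on any horizontal line. For $|x|<r$, the extension of the second part is bounded by
$$cr\int_{|y_1|\ge2r}\frac{|\tau(y_1)|}{y_1^2}\,dy_1\le cr\Big(\int_{2r}^\infty y_1^{-\frac52}dy_1\Big)^{\frac12}\le cr^{\frac14}.$$
Hence $\int_{|x|<r}h^2dx\le cr^{5/2}$. Since $\chi\rho^{-2}=\rho^{-7/2}$, summation over dyadic $r$ gives the result. $\Box$

\begin{thebibliography}{99}

\bibitem{BP} T. Barker, C. Prange, Scale-invariant estimates and vorticity alignment for Navier-Stokes in the half-space with no-slip boundary conditions, Arch. Ration. Mech. Anal. 235 (2020), 881--926.

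\bibitem{BS} T. Barker, G. Seregin, Ancient solutions to Navier-Stokes equations in half space, J. Math. Fluid Mech. 17 (2015), 551--575.

\bibitem{DC} C. R. Doering, P. Constantin, Variational bounds on energy dissipation in incompressible flows. III. Convection, Phys. Rev. E 53 (1996), 5957--5981.

\bibitem{Galdi} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier-Stokes Equations. Steady-State Problems, 2nd ed., Springer, 2011.

\bibitem{GS} Th. Gallay, S. Slijep\v cevi\'c, Energy flow in formally gradient partial differential equations on unbounded domains, J. Dynam. Differential Equations 13 (2001), 757--789.

\bibitem{GHM} Y. Giga, P.-Y. Hsu, Y. Maekawa, A Liouville theorem for the planer Navier-Stokes equations with the no-slip boundary condition and its application to a geometric regularity criterion, Comm. Partial Differential Equations 39 (2014), 1906--1935.

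\bibitem{JSS} H. Jia, G. Seregin, V. \v Sver\'ak, Liouville theorems in unbounded domains for the time-dependent Stokes system, J. Math. Phys. 53 (2012), 115604.

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin, V. \v Sver\'ak, Liouville theorems for the Navier-Stokes equations and applications, Acta Math. 203 (2009), 83--105.

\bibitem{LLP} J.-G. Liu, J. Liu, R. L. Pego, Stability and convergence of efficient Navier-Stokes solvers via a commutator estimate, Comm. Pure Appl. Math. 60 (2007), 1443--1487.

\bibitem{NGS} P. K. Newton, J. D. Gibbon, K. R. Sreenivasan, Recent AI constructions of Navier-Stokes singularities viewed in the light of classical vortex dynamics, arXiv:2612.09131.

\bibitem{Ser} G. Seregin, Liouville theorem for 2D Navier-Stokes equations in half space, arXiv:1310.1494.

\bibitem{SS} G. Seregin, V. \v Sver\'ak, Rescalings at possible singularities of Navier-Stokes equations in half space, arXiv:1302.0141.

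\bibitem{Stein} E. M. Stein, Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals, Princeton University Press, 1993.

\bibitem{SZ} Y. Sun, G. Zhang, A Liouville theorem for steady Navier-Stokes flows in the upper half-plane, arXiv:2611.41359.

\end{thebibliography}

\end{document}
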